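\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\eps}{\varepsilon}
\newcommand{\unit}{\mathrm{unit}}

\newtheorem*{main}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[prop]{Remark}

\begin{document}

\title{Dual forms and commuting semicomplete vector fields in dimension~$2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the Ferreira--Rebelo--Reis list of degenerate pairs of commuting semicomplete vector fields on $(\C^2,0)$, and we prove the resulting classification by a short direct argument.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic vector field is \emph{semicomplete} when its solutions are single-valued functions of complex time. Complete vector fields have this property, and it survives restriction to open sets. It is therefore necessary for a germ to occur in a global flow \cite{Pa}, \cite{Re1}. On surfaces, the semicomplete germs with vanishing eigenvalues were determined by Ghys and Rebelo in \cite{Re1}, \cite{GhR} and \cite{Re2}.

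Ferreira, Rebelo and Reis \cite{FRR} went on to study commuting pairs of such germs that have \emph{rank~$2$}, that is, are independent at generic points. They work through the classification of single vector fields entry by entry, using elliptic fibrations, Hirzebruch surfaces, Grauert's neighborhood theorem and the Martinet--Ramis invariants. We know of no other proof. The one given here uses none of these tools, nor the classification of single vector fields. Its only substantial outside ingredient is the embedded resolution of plane curves.

The main theorem of \cite{FRR} cannot be proved exactly as printed, because its list omits some pairs; see Remark~\ref{missing}. Its first item must be enlarged to the family~(A) below. We prove the statement so corrected, under the original hypotheses and together with its converse.

\begin{main}
Let $X,Y$ be commuting semicomplete holomorphic vector fields on $(\C^2,0)$ with $X\wedge Y\not\equiv0$. Suppose that both vanish at the origin and have only zero eigenvalues there. Then, in suitable coordinates, $\C X+\C Y$ has one of the following bases, again denoted by $X,Y$. Here $f,g$ are holomorphic germs in one variable with $f\not\equiv0$ and $g(0)=1$.
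\begin{itemize}
\item[(A)] $X=y^n\px$ and $Y=g(y)X+f(y)(nx\px+y\py)$, where $n\ge1$ and $y^n$ divides $f(y)$.

\item[(B)] $X=y^n\px$ and $Y=y(nx\px+y\py)$, where $n\ge1$.

\item[(C)] $X=x^2y^n\px$ and $Y=x(ny-(n+1)x)\px-y^2\py$, where $n\ge0$.

\item[(D)] $X=(y-2x^2)\px-2xy\py$ and $Y=y(x\px+y\py)$.

\item[(E)] $X=x^ay^b(mx\px-ny\py)$ and $Y=g(x^ny^m)X+f(x^ny^m)(bx\px-ay\py)$, where $m,n\ge1$, $a,b\ge0$, $am-bn=\pm1$, and $x^ay^b$ divides $f(x^ny^m)$.
\end{itemize}
Conversely, every pair in this list satisfies the hypotheses.
\end{main}

\begin{obs}
The items (i)--(vii) of \cite{FRR} correspond to this list as follows.
\begin{itemize}
\item Items (v) and (vi) are (C) and (D), and item (ii) is (C) with $n=0$.
\item Item (iii) is (B), except that $n=1$, $c_1c_2\ne0$ gives (D) after rescaling. The value $c_1=0$ gives rank~$1$ and must be discarded.
\item Item (vii) is (E), with $g=u_1$ and $f(t)=t^{k_1}u_1(t)u_2(t)$, where $u_2\not\equiv0$.
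\item In item (iv) one must read $Y=y(nx\px-y\py)$, as in \cite[Section~4]{FRR}. The basis $Y,X+Y$ is then of type (E).
\item The fields in item (i) commute only if $r(y)=n(b(y)/y-\alpha)$. In that case a change of basis and coordinates puts them in family (A), with first field $y\px$.
\end{itemize}
\end{obs}

\begin{obs}\label{missing}
No pair of type (A) with $n\ge2$ appears in \cite{FRR}. For such a pair the curve $\{X\wedge Y=0\}$ is irreducible, and every linear combination of $X$ and $Y$ vanishes along it to order at least~$2$. In items (ii), (v), (vii) this curve has two branches. In items (i), (iii), (iv), (vi) the field $Y$ vanishes to order exactly~$1$ along $\{y=0\}$.

The omission already affects global actions. On the weighted projective plane $\PP(3,2,1)$, the group $\C^2$ acts by $[u:v:z]\mapsto[u+T_1z^3:v+T_2z^2:z]$, preserving the smooth locus. (See \cite{HT} and \cite{Mo} for such compactifications of $\C^2$.) In the chart $(x,y)\mapsto[1+x:1:y]$ at the smooth point $[1:1:0]$, this action is generated by
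$$
X=y^3\px,\qquad Y=y^2\bigl(3(1+x)\px+y\py\bigr).
$$
Here $X\wedge Y=y^6\,\px\wedge\py$, so this pair is absent from \cite{FRR} for the same reason. The step that fails is the assertion in \cite[Section~4]{FRR} that the $\py$-component of $Y$ has order exactly~$2$. It is obtained by lifting a path from the $y$-line to a leaf, and in this example the lift does not stay near the origin.
\end{obs}

\begin{obs}
Contrary to \cite[Lemma~2.2]{FRR}, linear combinations of commuting semicomplete germs need not be semicomplete. In (A) with $n=1$, $g=1$ and $f=y^2$, the field $Y-X$ restricts to $y^3\py$ on $\{x=0\}$, and this has multivalued solutions. We therefore never assume that a linear combination is semicomplete. The distinction between semicompleteness of two generators and univalence of their Lie algebra is discussed in \cite{FRR2}.
\end{obs}

The proof works with the closed meromorphic $1$-forms dual to $X,Y$, a classical device; see for instance \cite{CL}. Three further ideas are borrowed. Passing to quasi-homogeneous initial parts is the method of \cite{GhR}. That loops of time zero persist in nearby leaves is the principle behind the Fundamental Lemma of \cite{GuR}. That a commuting field makes periods constant, whereas homotheties rescale them, is how \cite[Section~3]{FRR} excludes the elliptic vector fields. Our simplification is to combine these ideas in a single statement, Lemma~\ref{key}, valid for every pair. It forces the curve $\{X\wedge Y=0\}$ to have normal crossings, after which the normal forms can be read off Laurent series.

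Section~\ref{basic} introduces the dual forms and proves Lemma~\ref{key}. Section~\ref{curve} establishes the normal crossing property. Section~\ref{adapted} deduces Main Theorem from the existence of one dual form with a monomial pole, Proposition~\ref{existence}. That proposition is proved in Section~\ref{last}.

\section{Basic facts on dual forms and initial parts}\label{basic}

The non-constant orbits of a holomorphic vector field $Z$ are its \emph{leaves}. Each leaf carries the form $dT$ defined by $dT(Z)=1$, and the \emph{time} of a path in a leaf is the integral of $dT$ along it. We use the definition of semicompleteness in its usual equivalent form: \emph{every path of time zero is closed} (see \cite{Re1}, \cite{GuR}, \cite[Section~2]{Gu}). A germ is semicomplete if some representative is.

The partial integrals of $dT$ along a path $\gamma$ trace a path in $\C$. If $Z$ and the initial point are slightly perturbed, the new solution can still be continued along this path in $\C$. This produces a path close to $\gamma$ and with the same time, which we say \emph{shadows} $\gamma$.

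\begin{lema}\label{offcurve}
Let $C$ be a curve invariant under the local flow of $Z$. If all paths of time zero avoiding $C$ are closed, then $Z$ is semicomplete. This holds, in particular, if an injective holomorphic map from the complement of $C$ to $\C^2$ sends $Z$ to a constant field.
\end{lema}

\begin{proof}
A path of time zero is a limit of shadowing paths that start outside $C$. These avoid $C$ and have time zero, so they are closed, and so is their limit.
\end{proof}

From now on $X,Y$ are commuting germs of rank~$2$ that vanish at the origin with zero eigenvalues. Semicompleteness will be assumed only where stated. The linear parts commute, so every element of $V=\C X+\C Y$ has zero eigenvalues. Put
$$
\Omega=dx\wedge dy,\qquad \Delta=\Omega(X,Y),\qquad \omega_Z=\frac{i_Z\Omega}{\Delta}\quad(Z\in V).
$$
Then
\begin{equation}\label{duality}
\omega_Z(Z)=0,\qquad \omega_X(Y)=-\omega_Y(X)=1,\qquad \omega_X\wedge\omega_Y=\Omega/\Delta .
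\end{equation}
Thus $W=\{\omega_Z: Z\in V\}$ is the space of meromorphic $1$-forms taking constant values on the fields of $V$, and it determines $V$. Since $[X,Y]=0$, these forms are closed, which amounts to
\begin{equation}\label{div}
Z(\Delta)=\Delta\operatorname{div}Z .
\end{equation}
Hence the \emph{tangency curve} $\Gamma=\{\Delta=0\}$ is invariant under the local flow of every $Z\in V$.

For the pairs (B), (C) and (D), direct differentiation shows that $W$ is spanned by the differentials of the components of
\begin{equation}\label{maps}
\Bigl(\frac1y,\ \frac{x}{y^n}\Bigr),\qquad
\Bigl(\frac1y,\ \frac1{xy^n}-\frac1{y^{n+1}}\Bigr),\qquad
\Bigl(\frac xy,\ \frac1y-\frac{x^2}{y^2}\Bigr),
\end{equation}
respectively. These maps are injective outside $\Gamma$ and send $X,Y$ to independent constant fields. By Lemma~\ref{offcurve}, this proves the converse part of Main Theorem for (B), (C) and (D).

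Given positive integer weights $(w_1,w_2)$, let $\Lambda_\eps(x,y)=(\eps^{w_1}x,\eps^{w_2}y)$ for $\eps>0$. A non-zero meromorphic function, form or vector field $F$ has a \emph{degree} and a non-zero \emph{initial part} $F_0$, defined by
$$
\eps^{-\deg F}\Lambda_\eps^*F\longrightarrow F_0\qquad(\eps\to0).
$$
For elements of $V$ and $W$ the convergence is locally uniform on $\{\Delta_0\ne0\}\subset\C^2$. We have $(\omega_Z)_0=i_{Z_0}\Omega/\Delta_0$, and $\deg\omega_Z-\deg Z$ is independent of $Z$.

We call the weights \emph{admissible} if every non-zero element of $V$ has positive degree. In that case every non-zero element of $W$ has negative degree, since it takes the value $1$ on some element of $V$.

\begin{lema}\label{key}
Suppose that $X$ is semicomplete and the weights are admissible. Let $\gamma$ be a path in a leaf of $X_0$ avoiding $\{\Delta_0=0\}$. Then $\gamma$ is closed if and only if its time is zero. When this happens, every form of $W$ has integral zero over $\Lambda_\eps\gamma$ for small $\eps$.
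\end{lema}

\begin{proof}
Let $\tau$ be the time of $\gamma$, and put $\delta=\deg X$ and $q=\gamma(0)$. Let $\gamma_\eps$ be the path for $\eps^{-\delta}\Lambda_\eps^*X$ that starts at $q$ and shadows $\gamma$. Then $\gamma_\eps\to\gamma$, and $\Lambda_\eps\gamma_\eps$ is a path of time $\eps^{-\delta}\tau$ in a leaf of $X$. On that leaf $\omega_X$ and $\omega_Y$ restrict to $0$ and $-dT$.

If $\tau=0$, then $\gamma_\eps$ is closed by semicompleteness, and so is $\gamma$. Both forms have integral zero over $\Lambda_\eps\gamma_\eps$, which is homotopic to $\Lambda_\eps\gamma$ outside $\Gamma$.

Conversely, suppose that $\gamma$ is closed. Take a complex line $\Sigma$ through $q$ transverse to $X_0(q)$. Prolong $\gamma_\eps$ in its leaf, for a time $o(1)$, until it meets $\Sigma$ near $q$. Then return to $q$ along a segment $I_\eps\subset\Sigma$. The image of this loop under $\Lambda_\eps$ is homotopic to $\Lambda_\eps\gamma$ outside $\Gamma$. The integrals $c_X,c_Y$ of the closed forms $\omega_X,\omega_Y$ over it are therefore independent of the small parameter $\eps$. They are given by
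$$
c_X=\int_{I_\eps}\Lambda_\eps^*\omega_X,\qquad
c_Y=-\eps^{-\delta}(\tau+o(1))+\int_{I_\eps}\Lambda_\eps^*\omega_Y .
$$
The restriction of $(\omega_X)_0$ to $\Sigma$ does not vanish at $q$. So the first equation shows that $I_\eps$ has length $O(\eps^{-\deg\omega_X})$. The last integral is then
$$
O(\eps^{\deg\omega_Y-\deg\omega_X})=O(\eps^{\deg Y-\delta}).
$$
Multiply the second equation by $\eps^\delta$ and let $\eps\to0$. Since $\delta>0$ and $\deg Y>0$, we get $\tau=0$.
\end{proof}

\section{The tangency curve}\label{curve}

This section is devoted to the following statement.

\begin{prop}\label{nc}
If $X$ is semicomplete, then $\Gamma=\{y=0\}$ or $\Gamma=\{xy=0\}$ in suitable coordinates.
\end{prop}

Blowing up will reduce it to a special case, which we treat first.

\begin{lema}\label{twolines}
If $X$ is semicomplete, then $\Gamma$ has at most two distinct tangent lines at the origin.
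\end{lema}

\begin{proof}
Suppose there are at least three. The linear part of each element of $V$ is nilpotent and preserves each of these lines, so it is zero. Hence the weights $(1,1)$ are admissible. For these weights $\{\Delta_0=0\}$ is the union of the tangent lines, and the components of $X_0$ are homogeneous polynomials of some degree $d\ge2$.

Let $R=x\px+y\py$. The form $(\omega_X)_0$ is closed and homogeneous of degree $-p<0$. By Cartan's formula it equals $dH$, where $H=-(\omega_X)_0(R)/p$ is a homogeneous rational function of degree $-p$. Thus
\begin{equation}\label{ham}
i_{X_0}\Omega=\Delta_0\,dH .
\end{equation}
Let $L$ be a connected component of the smooth algebraic curve $\{H=1\}\subset\C^2\setminus\{0\}$. The field $X_0$ is tangent to $L$. It vanishes on $L$ exactly at the finitely many points where $\Delta_0=0$. Away from these points, Lemma~\ref{key} says that $dT$ has a single-valued and injective primitive $T$. An injective function has no essential singularity, so $T$ identifies the smooth completion of $L$ with $\PP^1$. In other words, $L$ is parametrized by a rational solution $\gamma(T)$ of $\gamma'=X_0(\gamma)$.

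Let $G$ be the finite group of homotheties preserving $L$. Two points of $L$ on the same line through the origin differ by an element of $G$. So the direction map $T\mapsto[\gamma(T)]$, from $\PP^1$ onto $\PP^1$, has degree $|G|$. Homotheties multiply $X_0$ by constants, so $G$ acts faithfully on the $T$-plane by affine maps. Being finite, it acts freely outside one point of $\C$.

For $T\in\PP^1$, let $r(T)$ be the larger of the pole orders of the two components of $\gamma$ at $T$, zeros counting negatively. This function is $G$-invariant. A generic linear form evaluated on $\gamma$ has $|G|$ simple zeros at points where $r=0$, and has order $-r(T)$ at all other points. Therefore
\begin{equation}\label{count}
\sum_{T\in\PP^1}r(T)=|G| .
\end{equation}
A non-constant solution cannot reach a zero of $X_0$ in finite time. So $r\ge0$ on $\C$, and $r(T)\ge1$ whenever $T\in\C$ and $[\gamma(T)]$ is a tangent line of $\Gamma$. At least two tangent lines differ from $[\gamma(\infty)]$. They give two distinct $G$-orbits in $\C$ on which $r\ge1$, and one of these orbits is free. By~\eqref{count}, $r(\infty)<0$.

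We can thus write $\gamma(T)=vT^{-m}+O(T^{-m-1})$ with $v\ne0$ and $m\ge1$. Comparing orders in $\gamma'=X_0(\gamma)$ gives $m+1\ge md$. Hence $m=1$, $d=2$ and $X_0(v)=-v$. Since $H(T\gamma(T))=T^{-p}\to0$ as $T\to\infty$, the function $H$ has no pole on the line $\C v$. Equation~\eqref{ham} then gives $\Delta_0(v)\ne0$.

Now $X_0$ is tangent to $\C v$. By the initial part of~\eqref{div}, it is also tangent to the lines of $\{\Delta_0=0\}$. So the non-zero cubic form $\Omega(X_0,R)=-p\Delta_0H$ vanishes on four distinct lines, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nc}]
When the origin is blown up, $X$ and $Y$ lift to commuting holomorphic fields tangent to the exceptional curve. Their tangency curve is the total transform of $\Gamma$, and the lift of $X$ is semicomplete by Lemma~\ref{offcurve}. Both lifts vanish at the singular points of this invariant curve. Their eigenvalues there are zero, since a blow-up replaces eigenvalues $\lambda_1,\lambda_2$ by $\lambda_1,\lambda_2-\lambda_1$. So our hypotheses hold again at each of these points.

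Suppose that $\Gamma$ does not have normal crossings. By embedded resolution \cite[Section~II.7]{BHPV}, finitely many blow-ups, each centered at a point where the reduced total transform does not have normal crossings, produce a curve with normal crossings. After the last one, the branches through its center have become smooth and transverse to the exceptional curve at distinct points. Before it they were therefore smooth with distinct tangents. As they did not form a normal crossing, there were at least three of them. This contradicts Lemma~\ref{twolines}.
\end{proof}

\section{On adapted forms and the proof of Main Theorem}\label{adapted}

We now assume that $\Gamma=\{y=0\}$ or $\Gamma=\{xy=0\}$. Monomials in $x,y$ may have arbitrary integer exponents, and ``unit'' stands for a holomorphic germ not vanishing at the origin. Write
$$
\Delta=\unit\cdot xy\mu,\qquad \mu=x^My^N ,
$$
so that $M=-1$ when $\Gamma=\{y=0\}$.

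Two monomials $s,t$ form a \emph{basis} if their exponent vectors form a basis of $\Z^2$. Then $x,y$ are monomials in $s,t$. Consequently $s\partial_s$ and $t\partial_t$ are diagonal linear fields, and multiplying $s,t$ by units is a change of coordinates that multiplies $x,y$ by units. We call a monomial \emph{mixed} if it has one positive and one negative exponent. We shall use the following fact:
\begin{equation}\label{mixed}
\text{a holomorphic monomial that forms a basis with a mixed one is $x$ or $y$.}
\end{equation}
Indeed, the absolute value of the determinant is at least the sum of the exponents of the holomorphic monomial.

Integrating Laurent series term by term, we can write each $\omega\in W$ as
$$
\omega=dh+\lambda_1\frac{dx}{x}+\lambda_2\frac{dy}{y},
$$
with $h$ meromorphic and holomorphic outside $\Gamma$. We call $h$ the \emph{potential} and $(\lambda_1,\lambda_2)$ the \emph{residue vector} of $\omega$. If $\Gamma=\{y=0\}$, then $\lambda_1=0$. Since $\Delta\omega$ is holomorphic, $h$ has a pole of order at most $N$ along $\{y=0\}$. When $\Gamma=\{xy=0\}$, it likewise has a pole of order at most $M$ along $\{x=0\}$. For admissible weights and $\omega\ne0$, we have $\deg h=\deg\omega<0$ and $\omega_0=dh_0$. Finally, by~\eqref{duality}, any basis $\omega,\eta$ of $W$ and any basis $s,t$ of monomials satisfy
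\begin{equation}\label{wedge}
\omega\wedge\eta=\frac{\unit}{\mu}\,\frac{dt}{t}\wedge\frac{ds}{s}.
\end{equation}

A monomial $t$ is \emph{good} if $t,\mu$ form a basis and all residue vectors of $W$ are multiples of the exponent vector of $t$. A form in $W$ is \emph{adapted of order $p\ge1$} if its potential is $\unit\cdot t^{-p}$ for a good holomorphic monomial $t$. These notions are unaffected when $x,y$ are multiplied by units. From here on, semicompleteness is exploited only through the next lemma.

\begin{lema}\label{good}
Let $Z\in V$ be non-zero and semicomplete. Suppose that, for some admissible weights, the potential of $\omega_Z$ has initial part $ct^{-p}$, where $c\in\C^*$, $p\ge1$, $t=x^ay^b$ and $\gcd(a,b)=1$. Then $t$ is good.
\end{lema}

\begin{proof}
Since $i_{Z_0}\Omega=\Delta_0\,d(ct^{-p})$, the field $Z_0$ is a constant multiple of $\mu t^{-p}(bx\px-ay\py)$. The injective map $z\mapsto(z^b,z^{-a})$ sends $\C^*$ into a leaf and avoids $\{\Delta_0=0\}$. In this parameter $dT$ is a constant multiple of $z^{-\kappa-1}dz$, where $\kappa=Mb-Na$.

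Apply Lemma~\ref{key} with $Z$ in the role of $X$. The unit circle must have time zero, so $\kappa\ne0$. The primitive $z^{-\kappa}$ must be injective, so $\kappa=\pm1$. The vanishing of the periods over the rescaled circle reads $b\lambda_1-a\lambda_2=0$ for every residue vector.
\end{proof}

\begin{lema}\label{integrate}
Let $s,t$ be a basis of monomials, and let $k$ be a meromorphic germ with poles in $\{xy=0\}$. If $s\partial_sk=\unit/s$, then $k=\unit/s+\varphi(t)$, where $\varphi(t)$ is the sum of those terms of the Laurent series of $k$ that are powers of $t$.
\end{lema}

\begin{proof}
The operator $s\partial_s$ multiplies $s^it^j$ by $i$. So $k-\varphi(t)$ is obtained from $s\partial_sk$ by dividing each coefficient by a non-zero integer.
\end{proof}

\begin{lema}\label{normalform}
Let $\omega\in W$ be adapted, with potential $\unit\cdot t^{-p}$, and put $s=\mu/t^p$. After multiplication of $x,y$ by units, $W$ has the basis
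\begin{equation}\label{nf}
\omega=d(t^{-p})+\lambda\frac{dt}{t},\qquad
\eta=d\Bigl(\frac1s+\varphi(t)\Bigr)+\lambda'\frac{dt}{t},
\end{equation}
where $\varphi$ is a meromorphic germ. In particular, the fields of $V$ annihilated by $\omega$ are the constant multiples of $s^2\partial_s$.
\end{lema}

\begin{proof}
As $t$ is good, $s,t$ form a basis and $\omega=d(Ut^{-p})+\lambda\,dt/t$ for a unit $U$. By the implicit function theorem, the equation $e^{-p\zeta}+\lambda t^p\zeta=U$ has a holomorphic solution $\zeta$. Replacing $t$ by $te^\zeta$ puts $\omega$ in the required form.

Complete $\omega$ to a basis of $W$ by a form $\eta=dk+\lambda'dt/t$. Since $\omega=\unit\cdot t^{-p}\,dt/t$, Equation~\eqref{wedge} gives $s\partial_sk=\unit/s$. Apply Lemma~\ref{integrate} and absorb the unit into $s$, keeping $t$ fixed.
\end{proof}

The last ingredient is the following proposition, whose proof is postponed to Section~\ref{last}.

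\begin{prop}\label{existence}
Suppose that $X$ is semicomplete. Then, in suitable coordinates, either $V$ is of type {\rm(D)} or $W$ contains an adapted form.
\end{prop}

\begin{proof}[Proof of Main Theorem]
By Propositions~\ref{nc} and~\ref{existence}, we may assume that $W$ contains an adapted form $\omega$. Choose one whose order $p$ is maximal, which is possible because pole orders in $W$ are bounded. Normalize $W$ as in~\eqref{nf}.

The field $s^2\partial_s\in V$ is holomorphic and vanishes at the origin. If $xy$ divides $t$, both components of $s\partial_s$ are non-zero, so $s$ is holomorphic. Otherwise, up to exchanging $x$ and $y$, we have $t=y$ and $s=x^{\pm1}y^n$, and $s^2\partial_s$ is $x^2y^n\px$ or $-y^n\px$. Since $\mu=st^p$, two situations remain:
\begin{itemize}
\item[($\alpha$)] $t=y$, $s=y^n/x$ with $n\ge1$, and $\Gamma=\{y=0\}$. Here $s^2\partial_s=-y^n\px$ and $t\partial_t=nx\px+y\py$.
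\item[($\beta$)] $s$ is holomorphic and $\Gamma=\{xy=0\}$. Writing $s=x^ay^b$ and $t=x^ny^m$, we have $s\partial_s=\pm(mx\px-ny\py)$ and $t\partial_t=\mp(bx\px-ay\py)$.
\end{itemize}
In ($\beta$), if $s$ divides a power of $t$, then $xy$ divides $t$. So, up to signs, (A) and (E) are precisely the pairs
\begin{equation}\label{AE}
s^2\partial_s,\quad g(t)\,s^2\partial_s+f(t)\,t\partial_t,
\qquad\text{with $g(0)=1$, $f\not\equiv0$ and $f(t)/s$ holomorphic,}
\end{equation}
in situations ($\alpha$) and ($\beta$) respectively.

One of the two given semicomplete fields is not a multiple of $s^2\partial_s$; call it $Z$. Adding a multiple of $\omega$ to $\eta$, which preserves the shape of~\eqref{nf}, we arrange that $\eta(Z)=0$. Let $l\ge0$ be the order of the pole of $\varphi$, with $l=0$ if $\varphi$ is holomorphic.

\smallskip
\noindent\emph{Case 1: $t^l/s$ is holomorphic.}
Then $l\ge1$, because $1/s$ is not holomorphic. Moreover $1/s+\varphi(t)=\unit\cdot t^{-l}$, so $\eta$ is adapted. By maximality $l\le p$, and hence $t^p/s$ is holomorphic. The field of $V$ on which $\omega$ and $\eta$ take the values $1$ and $0$ is $g(t)s^2\partial_s+f(t)t\partial_t$, where
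$$
f=\frac{t^p}{\lambda t^p-p},\qquad g=(t\varphi'+\lambda')f .
$$
Both $f(t)/s$ and $g$ are holomorphic. Adding a multiple of $s^2\partial_s$ makes $g(0)=1$, and we obtain~\eqref{AE}.

\smallskip
\noindent\emph{Case 2: $t^l/s$ is not holomorphic.}
We first find admissible weights with $\deg(t^l/s)<0$. The fields of $V$ are tangent to $\Gamma$ and have zero eigenvalues. If $\Gamma=\{xy=0\}$, they have the form $ux\px+vy\py$ with $u(0)=v(0)=0$. If $\Gamma=\{y=0\}$, they have the form $u\px+vy\py$ with $u\in(x^2,y)$ and $v(0)=0$. Therefore, quite generally,
\begin{equation}\label{weights}
\begin{aligned}
&\text{all weights are admissible if $\Gamma=\{xy=0\}$;}\\
&\text{the weights $(1,w)$ with $w\ge2$ are admissible if $\Gamma=\{y=0\}$.}
\end{aligned}
\end{equation}
In ($\beta$) suitable weights exist because $t^l/s$ has a negative exponent. In ($\alpha$) we have $t^l/s=xy^{l-n}$ with $l<n$, and the weights $(1,2)$ will do.

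For such weights the potential of $\eta$ has initial part $1/s$. By Lemma~\ref{good} applied to $Z$, the monomial $s$ is good. As $s$ and $\mu=st^p$ form a basis, $p=1$. As $s$ and $t$ are both good, all residues vanish. Thus $W$ is spanned by $d(1/t)$ and $d(1/s+\varphi(t))$. There are three possibilities.

In situation ($\alpha$), take $x+y^n\varphi(y)$ as the new coordinate $x$, which is allowed since $l<n$. By~\eqref{maps} we obtain (B).

In situation ($\beta$) with $s/t^l$ holomorphic, we have $1/s+\varphi(t)=\unit/s$. After absorbing the unit into $s$, the space $V$ is spanned by $s^2\partial_s$ and $t^2\partial_t$. If $s/t$ is mixed, then $\{s,t\}=\{x,y\}$ by~\eqref{mixed}, and we obtain (C) with $n=0$. Otherwise, after exchanging $s$ and $t$ if necessary, $s$ divides $t$. We then obtain~\eqref{AE} with $g=1$ and $f=t$.

In situation ($\beta$) with $s/t^l$ mixed, \eqref{mixed} allows us to assume that $t=y$. Then $s=xy^n$ with $0\le n<l$. Also $l\le N=n+1$, so $l=n+1$ and
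$$
\frac1s+\varphi(t)=\frac{\unit}{xy^n}+\frac{c}{y^{n+1}},\qquad c\ne0 .
$$
Multiplying $x$ by a unit makes the first numerator equal to $-c$. By~\eqref{maps} we obtain (C).

\smallskip
It remains to prove the converse for the pairs~\eqref{AE}, the other types having been treated in Section~\ref{basic}. These pairs visibly commute, have rank~$2$ and have zero eigenvalues. The field $s^2\partial_s$ is semicomplete by Lemma~\ref{offcurve}, applied to the map $(t,1/s)$. Let $p$ be the order of $f$. Then $\mu=st^p$, and $W$ is spanned by
$$
\frac{dt}{tf(t)}\qquad\text{and}\qquad d\Bigl(\frac1s\Bigr)+\frac{g(t)\,dt}{tf(t)} .
$$
In particular $t$ is good. The second form annihilates the second field of~\eqref{AE}. It is adapted of order $p$, because $g(0)=1$ and $t^p/s$ is a non-constant holomorphic monomial. By Lemma~\ref{normalform}, which does not assume semicompleteness, the second field is conjugate to a constant multiple of $s^2\partial_s$. So it is semicomplete as well.
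\end{proof}

\section{Existence of an adapted form}\label{last}

We finish by proving Proposition~\ref{existence}. Besides Lemma~\ref{good}, we need a comparison of leading coefficients.

\begin{lema}\label{leading}
Let $dh,dk$ be a basis of $W$. Suppose that $h$ and $k$ have leading terms $P(x)y^{-j}$ and $Q(x)y^{-l}$ along $\{y=0\}$, with $j,l\ge1$ and $j+l>N$. Then $Q^j/P^l$ is a non-zero constant. If $\Gamma=\{xy=0\}$, the same holds along $\{x=0\}$ with $M$ in place of $N$.
\end{lema}

\begin{proof}
The coefficient of $y^{-j-l-1}\,dx\wedge dy$ in $dh\wedge dk$ is $jPQ'-lP'Q$. It vanishes, since by~\eqref{wedge} the pole of $dh\wedge dk$ along $\{y=0\}$ has order $N+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence} when $\Gamma=\{y=0\}$]
Here $\mu=y^N/x$ and $\lambda_1=0$ for every form in $W$, so $y$ is good. By~\eqref{weights}, the potential of each non-zero form in $W$ has negative degree for the weights $(1,2)$. It therefore has a pole along $\{y=0\}$, of order between $1$ and $N$.

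Let $h$ be the potential of $\omega_X$, let $P(x)y^{-j}$ be its leading term, and let $i\ge0$ be the order of $P$ at $0$. If $i=0$, then $\omega_X$ is adapted. Suppose that $i\ge1$. For the weights $(1,w)$ with $w$ large, $h_0$ is a constant multiple of $x^iy^{-j}$. By Lemma~\ref{good}, the residue vectors $(0,\lambda_2)$ are multiples of $(-i,j)$, so they vanish. The same lemma, together with $j\le N$, gives
$$
Ni-j=\gcd(i,j).
$$

If $i=1$, this says that $j=N-1$. If $i\ge2$, then $Ni-j\ge2N-j\ge j\ge\gcd(i,j)$ are all equalities, so $i=2$ and $j=N\le2$. In this second case complete $dh$ to a basis $dh,dk$ of $W$, and let $Q(x)y^{-l}$ be the leading term of $k$. If $l=j$, Lemma~\ref{leading} lets us lower $l$ by subtracting a multiple of $h$ from $k$. So we may assume that $1\le l<j$, which forces $l=1$ and $j=N=2$. By Lemma~\ref{leading} again, $Q^2/P$ is constant, and $Q$ has a simple zero at $0$.

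In both cases some potential has a pole of order $n=N-1\ge1$ whose leading coefficient has a simple zero. Taking its product with $y^n$ as the new coordinate $x$, we get a basis $d(x/y^n),dk$ of $W$. Put $t=y^n/x$ and $s=y$, so that $\mu=st$. Equation~\eqref{wedge} gives $s\partial_sk=\unit/s$. By Lemma~\ref{integrate}, after multiplying $s$ by a unit with $t$ fixed, we have
$$
k=\frac1y+\psi\Bigl(\frac{x}{y^n}\Bigr).
$$
Now $k$ has no pole along $\{x=0\}$, and a pole of order at most $n+1$ along $\{y=0\}$. Hence $\psi$ is a polynomial of degree at most $(n+1)/n$. If its degree is at most $1$, then $W$ contains the adapted form $d(1/y)$. Otherwise $n=1$ and $\psi$ is quadratic. After rescaling $x$, comparison with~\eqref{maps} shows that $V$ is of type (D).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence} when $\Gamma=\{xy=0\}$]
The fields of $V$ have the form $ux\px+vy\py$ with $u(0)=v(0)=0$. So $\mu$ is holomorphic, $M+N\ge2$, and all weights are admissible.

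Let $h$ be the potential of $\omega_X$. Let $x^{-i}y^{-j}$ and $x^{-i'}y^{-j'}$ be its initial monomials for $w_1\gg w_2$ and for $w_2\gg w_1$ respectively. Thus $-i$ is the smallest exponent of $x$ occurring in $h$, and $-j'$ is the smallest exponent of $y$. Put $p=\gcd(i,j)$ and $p'=\gcd(i',j')$. By Lemma~\ref{good}, the monomials $x^{i/p}y^{j/p}$ and $x^{i'/p'}y^{j'/p'}$ are good. In particular
$$
|Ni-Mj|=p,\qquad |Ni'-Mj'|=p' .
$$
Since $M+N\ge2$, neither monomial is mixed, by~\eqref{mixed}. Each has positive degree for the corresponding weights, so both are holomorphic.

If $(i,j)=(i',j')$, then $h=\unit\cdot x^{-i}y^{-j}$, and $\omega_X$ is adapted. Otherwise $0\le i'<i\le M$ and $0\le j<j'\le N$, so that
$$
M+N\le N(i-i')+M(j'-j)\le p+p'\le i+j'\le M+N .
$$
Equality holds throughout. Hence $p=i=M$, $p'=j'=N$, $i'=M-1$ and $j=N-1$. So $M$ divides $N-1$ and $N$ divides $M-1$, which forces one of them to equal $1$. By symmetry we take $M=1$. The two good monomials are then $xy^{N-1}$ and $y$. Their exponent vectors are independent, so all residues vanish.

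Complete $dh$ to a basis $dh,dk$ of $W$. Along $\{x=0\}$, the function $h$ has a simple pole and $k$ has at most a simple pole. By Lemma~\ref{leading}, subtracting a multiple of $h$ removes this pole from $k$. Since $k$ has negative degree, we can then write $k=K(x,y)/y^l$ with $K$ holomorphic, $K(x,0)\not\equiv0$ and $l\ge1$.

Along $\{y=0\}$, the leading term of $h$ is $P(x)y^{-N}$, where $P$ is a unit because $(i',j')=(0,N)$. By Lemma~\ref{leading}, $K(x,0)^N/P(x)^l$ is a non-zero constant. So $K$ is a unit. As $y$ is good, $dk$ is adapted.
\end{proof}

\end{document}
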